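\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lm}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Empty}[Thm]{}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\title[Prescribed Gauss decomposition in Kac--Moody groups]{On the Gauss decomposition with prescribed torus part in Kac--Moody groups over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected Chevalley group of irreducible type, with split torus $T$ and opposite maximal unipotent subgroups $U^+$, $U^-$. By a theorem of Ellers and Gordeev, every non-central conjugacy class of $G$ meets $U^-tU^+$ for every $t\in T$. Morita and Plotkin extended this to Kac--Moody groups over sufficiently large fields. We prove it for Kac--Moody groups over all fields. This is a special case of a result on arbitrary groups with a root group datum, by means of which we also determine exactly which quasi-split simply connected simple algebraic groups, over any field, have the same property.
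\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $G$ be a simply connected Chevalley group of irreducible type over a field $K$, let $T$ be a split maximal torus, and let $U^+$, $U^-$ be the subgroups generated by the positive and the negative root groups. An element of the big cell $U^-TU^+$ has a well-defined component in $T$, its torus part. Ellers and Gordeev \cite{EG} showed that conjugation can give this component any value: if $g\in G$ is not central and $t\in T$ is arbitrary, then some conjugate of $g$ lies in $U^-tU^+$. For matrix groups of type $A$ this goes back to Sourour \cite{So}. The finite twisted groups are also covered by \cite{EG}, and Chernousov, Ellers and Gordeev \cite{CEG} later gave a uniform proof. The theorem is the main ingredient in the proof of the conjectures of Ore and Thompson for groups of Lie type over fields with more than $8$ elements \cite{EGOre}.

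The statement makes sense for the Kac--Moody group attached to any indecomposable generalised Cartan matrix $A=(a_{ij})$. It is one of the tools whose extension to this setting is discussed in the survey \cite[\S 2]{KKMP} on word maps. Morita and Plotkin established the ordinary Gauss decomposition of Kac--Moody groups in \cite{MP1}. In \cite{MP2} they showed that the torus part can be prescribed if $K$ has sufficiently many elements, the bound depending on $A$. As far as we know, the case of small fields has remained open since then.

Over $K=\mathbb F_q$, the torus can be of little use in relating two adjacent vertices of the Dynkin diagram. If $q-1$ divides $a_{ij}$, then the image of the $i$th coroot centralises the $j$th root group. For instance, in the affine group covering $\SL_2(\mathbb F_3[z,z^{-1}])$ the whole torus is central. Moreover, if $a_{ij}a_{ji}\geqslant4$, there is no commutator formula for the two simple root groups, and there are infinitely many matrices of rank $2$ to consider.

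In this paper we remove the restriction on the field (Corollary \ref{KM}). We work with an arbitrary group with a root group datum of irreducible type, and we show that the torus part can always be prescribed modulo a normal subgroup $T_0$ of $T$ which is determined by the subgroups of rank one (Theorem \ref{Main}). For Kac--Moody groups, $T_0$ is trivial. We also treat quasi-split simply connected simple algebraic groups over arbitrary fields. For these, the theorem of Ellers and Gordeev fails precisely for the odd-dimensional unitary groups attached to a quadratic extension whose norm is not surjective (Corollary \ref{QS}).

As in the earlier work, the torus part is adjusted one vertex at a time by conjugating inside Levi subgroups. The difficulty is to ensure that, after one vertex has been dealt with, the element does not become central in the Levi subgroup of the next one. Our main point is Lemma \ref{Transport}, which achieves this using only a non-trivial root element and the fact that the root groups of $-\alpha_s$ and $\alpha_r$ commute for distinct simple roots $\alpha_s,\alpha_r$. Neither the size of the field nor the entries of $A$ play a role.

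\begin{Empty}\label{Not} \textbf{Notation.}
Throughout, $(W,S)$ is a Coxeter system with $S$ finite and non-empty, and $l$ is its length function. Two elements of $S$ are \emph{adjacent} if they do not commute, and $(W,S)$ is \emph{irreducible} if the resulting graph on $S$ is connected.

We regard roots as subsets of $W$, as in \cite{AB}. Thus $\alpha_s:=\{w\in W\mid l(sw)>l(w)\}$ for $s\in S$, the set of roots is $\Phi:=\{w\alpha_s\mid w\in W,\ s\in S\}$, and $-\alpha:=W\setminus\alpha$. The set $\Phi^+$ of positive roots consists of those which contain $1$. We recall that $\alpha_s$ is the only root which contains $1$ but not $s$. Hence
\[\Phi_s:=\Phi^+\setminus\{\alpha_s\}\]
is the set of roots containing both $1$ and $s$, and it is stable under $s$. If $r$ is adjacent to $s$, then $s\alpha_r\neq\alpha_r$.

A pair of distinct roots $\{\alpha,\beta\}$ is \emph{prenilpotent} if $\alpha\cap\beta$ and $(-\alpha)\cap(-\beta)$ are both non-empty. In this case $(\alpha,\beta)$ is the set of roots $\gamma\neq\alpha,\beta$ with $\alpha\cap\beta\subseteq\gamma$ and $(-\alpha)\cap(-\beta)\subseteq-\gamma$. If $\beta\neq\pm\alpha$, at least one of the pairs $\{\alpha,\beta\}$, $\{-\alpha,\beta\}$ is prenilpotent, since otherwise one of $\pm\alpha$, $\pm\beta$ would be empty.
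\end{Empty}

\section{Root group data}\label{RGD}

We collect the facts on root group data which will be needed, following \cite{Ti2} and \cite[Chapter 8]{AB}. The two lemmas in this section are well known. We include their short proofs to make clear that they require no further hypotheses.

\begin{Empty}\label{Axioms}
Let $G$ be a group with a family of subgroups $(U_\alpha)_{\alpha\in\Phi}$. We write $U_{\pm s}:=U_{\pm\alpha_s}$ and set
\[T:=\bigcap_{\alpha\in\Phi}N_G(U_\alpha),\qquad U^\pm:=\langle U_{\pm\alpha}\mid\alpha\in\Phi^+\rangle,\qquad G^\dagger:=\langle U^+,U^-\rangle.\]
The family is a \emph{root group datum} of type $(W,S)$ if the following conditions hold.
\begin{enumerate}
\item[(R0)] $U_\alpha\neq\{1\}$ for all $\alpha\in\Phi$.
\item[(R1)] $[U_\alpha,U_\beta]\subseteq\langle U_\gamma\mid\gamma\in(\alpha,\beta)\rangle$ for every prenilpotent pair $\{\alpha,\beta\}$.
\item[(R2)] For $s\in S$ and $1\neq x\in U_s$, there is an element $m(x)\in U_{-s}xU_{-s}$ such that $m(x)U_\alpha m(x)^{-1}=U_{s\alpha}$ for all $\alpha\in\Phi$.
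\item[(R3)] $U_{-s}\not\subseteq U^+$ for all $s\in S$.
\item[(R4)] $G=TG^\dagger$.
\end{enumerate}
We assume this from now on. The group $T$ need not be abelian. For each $s\in S$ we fix one of the elements $m(x)$ in (R2) and call it $n_s$. By the definition of $T$, the element $n_s$ normalises $T$, its square lies in $T$, and any other $m(x)$ with $1\neq x\in U_s$ lies in $n_sT$. Let $N:=\langle T,n_s\mid s\in S\rangle$ and $B^\pm:=TU^\pm$.
\end{Empty}

\begin{Thm}[Tits {\cite{Ti2}}, see {\cite[\S\S 8.6--8.8]{AB}}]\label{Tits}
With the notation of \ref{Axioms}, we have:
\begin{enumerate}
\item[(a)] $U^+\cap B^-=U^-\cap B^+=\{1\}$;
\item[(b)] $s\mapsto n_sT$ extends to an isomorphism $W\cong N/T$, and for any two signs $\epsilon,\epsilon'$, the group $G$ is the disjoint union of the double cosets $B^\epsilon wB^{\epsilon'}$, $w\in W$.
\end{enumerate}
\end{Thm}

By (a), we have $B^+\cap B^-=T$, and every element $g$ of the \emph{big cell} $\Omega:=U^-TU^+$ can be written uniquely as $g=u^-tu^+$ with $u^\pm\in U^\pm$ and $t\in T$. We call $\tau(g):=t$ the \emph{torus part} of $g$.

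\begin{Empty}\label{RankOne}
For $s\in S$, let
\[G_s:=\langle U_s,U_{-s}\rangle,\qquad L_s:=TG_s,\qquad T_s:=T\cap G_s.\]
Then $n_s\in G_s$, the group $G_s$ is normal in $L_s$, and $T_s$ is normalised by $T$ and by $n_s$. Since every root is $W$-conjugate to a simple one, the groups $G_s$ generate $G^\dagger$. Condition (R2) and its conjugate by $n_s$ give
\begin{equation}\label{mu}
U_{\pm s}\setminus\{1\}\subseteq U_{\mp s}\,n_sT_s\,U_{\mp s}.
\end{equation}
It follows that, for either sign,
\begin{equation}\label{Bruhat}
L_s=TU_{\pm s}\;\cup\;U_{\pm s}\,n_sT\,U_{\pm s},
\end{equation}
because the right side is stable under left multiplication by $T$, $U_{\pm s}$ and $n_s$. By \eqref{mu} we have $n_sT\subseteq U_sU_{-s}U_sT$, so that $L_s=U_sU_{-s}TU_s$ and therefore
\begin{equation}\label{GaussOne}
G_s=U_sU_{-s}T_sU_s.
\end{equation}
Multiplying \eqref{mu} by $n_s$, we also obtain
\begin{equation}\label{flip}
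n_sx\in U_sTU_{-s}\quad\text{for }1\neq x\in U_s.
\end{equation}

Now let $r\in S\setminus\{s\}$. We have $s\in(-\alpha_s)\cap\alpha_r$ and $r\in\alpha_s\cap(-\alpha_r)$, so the pair $\{-\alpha_s,\alpha_r\}$ is prenilpotent. A root which contains $s$ but not $r$ equals $\alpha_r$ if it contains $1$, and equals $-\alpha_s$ otherwise. Thus $(-\alpha_s,\alpha_r)$ is empty, and (R1) yields
\begin{equation}\label{commute}
[U_{-s},U_r]=\{1\}\quad\text{for }r\neq s.
\end{equation}
\end{Empty}

\begin{Lm}\label{Levi}
For $s\in S$, let $V_s^\pm$ be the subgroup generated by the groups $xU_{\pm\alpha}x^{-1}$ with $x\in U_{\pm s}$ and $\alpha\in\Phi_s$. Then $L_s$ normalises $V_s^\pm$, and $U^\pm=U_{\pm s}\ltimes V_s^\pm$.
\end{Lm}

\begin{proof}
The argument is the same for both signs, so consider $V:=V_s^+$. It is normalised by $T$ and $U_s$, and $U^+=U_sV$. Its subgroup $V_0:=\langle U_\alpha\mid\alpha\in\Phi_s\rangle$ is normalised by $T$ and $n_s$.

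Let $x\in U_s$ and $\alpha\in\Phi_s$. We claim that $n_sxU_\alpha x^{-1}n_s^{-1}\subseteq V$. If $x=1$, this is clear. If $\{\alpha_s,\alpha\}$ is prenilpotent, then $(\alpha_s,\alpha)\subseteq\Phi_s$, so $xU_\alpha x^{-1}\subseteq V_0$ by (R1), and the claim follows. In the remaining case, $x\neq1$ and $\{-\alpha_s,\alpha\}$ is prenilpotent. The roots in $(-\alpha_s,\alpha)$ contain $s$ and differ from $-\alpha_s$, so they lie in $\Phi_s$. Hence $yU_\alpha y^{-1}\subseteq V_0$ for all $y\in U_{-s}$, and the claim follows from \eqref{flip}.

As $n_s^2\in T$, we conclude that $L_s=\langle T,U_s,n_s\rangle$ normalises $V$. Finally, $n_s$ conjugates $U_s\cap V$ into $U_{-s}\cap V$, which is trivial by Theorem \ref{Tits}(a).
\end{proof}

We denote by $a_s\colon U^+\rightarrow U_s$ the projection with kernel $V_s^+$. It is a group homomorphism which is trivial on $U_\alpha$ for every $\alpha\in\Phi_s$.

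The next lemma is the ordinary Gauss decomposition, compare \cite{MP1}. Its proof is Tavgen's rank reduction argument, in the form used in \cite{SSV}.

\begin{Lm}\label{Gauss}
We have $G=U^+U^-TU^+$. Moreover, $T\cap G^\dagger$ is the product of the normal subgroups $T_s$ $(s\in S)$ of $T$.
\end{Lm}

\begin{proof}
Let $H$ be the product of the $T_s$, and let $X:=U^+U^-HU^+$. For each $s\in S$, Lemma \ref{Levi} and \eqref{GaussOne} give
\[X=V_s^+V_s^-\,(U_sU_{-s}HU_s)\,V_s^+=V_s^+V_s^-\,G_sH\,V_s^+.\]
Thus $G_sX=X$ for all $s$, and hence $X=G^\dagger$. The first assertion follows by (R4). If $t\in T\cap G^\dagger$, write $t=u_1u^-hu_2$ with $u_1,u_2\in U^+$, $u^-\in U^-$ and $h\in H$. By Theorem \ref{Tits}(a) we get first $u^-=1$ and then $t=h$.
\end{proof}

\section{The subgroups of rank one}\label{One}

\begin{Empty}\label{Good}
By \eqref{mu}, the coset $n_sT_s$ meets both $U_sU_{-s}U_s$ and $U_{-s}U_sU_{-s}$. We say that $s\in S$ is \emph{good} if
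\[n_sT_s\subseteq U_sU_{-s}U_s.\]
Conjugation by $n_s$ shows that this is equivalent to $n_sT_s\subseteq U_{-s}U_sU_{-s}$. We define
\[T_0:=\prod_{\substack{s\in S\\ s\text{ not good}}}T_s.\]
This is a normal subgroup of $T$, and it is trivial if all elements of $S$ are good.
\end{Empty}

\begin{Lm}\label{Local}
Let $s\in S$, $\ell\in L_s$ and $t\in T\cap G_s\ell$.
\begin{enumerate}
\item[(a)] If $\ell\notin TU_s$, then some $U_s$-conjugate of $\ell$ lies in $U_{-s}\,tT_0\,U_s$.
\item[(b)] If $\ell$ does not centralise $G_s$, then some $G_s$-conjugate of $\ell$ has the form $yt'x$ with $y\in U_{-s}$, $t'\in tT_0$ and $1\neq x\in U_s$.
\item[(c)] If $\ell$ centralises $G_s$, then $\ell\in T$.
\end{enumerate}
\end{Lm}

\begin{proof}
(a) By \eqref{Bruhat}, we can write $\ell=x_1mx_2$ with $x_1,x_2\in U_s$ and $m\in n_sT$. Then $mt^{-1}\in n_sT\cap G_s=n_sT_s$. There is some $t'\in tT_0$ such that $mt'^{-1}\in U_sU_{-s}U_s$. Indeed, if $s$ is good, we take $t'=t$. Otherwise $T_s\subseteq T_0$, and $mt'^{-1}$ runs through $n_sT_s$ as $t'$ runs through $tT_s$. It follows that $\ell\in U_sU_{-s}t'U_s$, and conjugation by an element of $U_s$ moves the first factor to the end.

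(b) Suppose that all $G_s$-conjugates of $\ell$ lie in $TU_{-s}$. Conjugating by $n_s$, we see that they also lie in $TU_s$, and hence in $T$. For $x\in U_{\pm s}$ we then have $x\ell x^{-1}\ell^{-1}\in T\cap U_{\pm s}=\{1\}$, contrary to the assumption.

Since $G_s$-conjugation preserves the coset $G_s\ell$, we may thus assume that $\ell\notin TU_{-s}$. Write $\ell=y_1my_2$ with $y_1,y_2\in U_{-s}$ and $m\in n_sT$. As in (a), there is some $t'\in tT_0$ with $t'^{-1}m\in U_{-s}U_sU_{-s}$. So $\ell\in U_{-s}t'U_sU_{-s}$, and a $U_{-s}$-conjugate of $\ell$ has the form $yt'x$ with $y\in U_{-s}$ and $x\in U_s$. This conjugate still lies outside $TU_{-s}$, so $x\neq1$.

(c) The element $\ell$ normalises $U_s$ and $U_{-s}$. No element of $U_{\pm s}n_sTU_{\pm s}$ normalises $U_{\pm s}$, because $U_s\neq U_{-s}$. Hence \eqref{Bruhat} gives $\ell\in TU_s\cap TU_{-s}=T$.
\end{proof}

\begin{Empty}\label{Models}
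We check the condition in \ref{Good} in two situations. In both, we are given a matrix group $\Gamma$ and a surjective homomorphism $\Gamma\rightarrow G_s$ whose kernel consists of scalar matrices, and which maps the upper and lower unitriangular subgroups of $\Gamma$ onto $U_s$ and $U_{-s}$. A preimage of an element of $n_sT_s$ then interchanges the two unitriangular subgroups, so it is an antidiagonal matrix.

(a) Let $\Gamma=\SL_2(K')$ for a field $K'$. Then $s$ is good, since
\[\begin{pmatrix}0&b\\-b^{-1}&0\end{pmatrix}=\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-b^{-1}&1\end{pmatrix}\begin{pmatrix}1&b\\0&1\end{pmatrix}\quad\text{for }b\in K'^\times.\]

(b) Let $K'/K$ be a separable quadratic extension with conjugation $a\mapsto\bar a$. We denote by $\SU_d(K'/K)$ the special unitary group of the hermitian form
\begin{equation}\label{form}
f(v,w):=\sum_{i=1}^d v_i\bar w_{d+1-i}\qquad(v,w\in K'^d).
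\end{equation}
Let $\Gamma=\SU_3(K'/K)$, and assume that the norm $K'\rightarrow K$ is surjective. The upper unitriangular elements of $\Gamma$ are the matrices
\[x(a,b)=\begin{pmatrix}1&-\bar a&b\\0&1&a\\0&0&1\end{pmatrix}\quad\text{with}\quad b+\bar b+a\bar a=0,\]
and every $b\in K'^\times$ occurs here by our assumption. By the Bruhat decomposition, multiplying $x(a,b)\neq1$ on both sides by suitable lower unitriangular elements of $\Gamma$ gives an antidiagonal matrix. This does not change the upper right entry, and an antidiagonal element of $\Gamma$ is determined by that entry. So all antidiagonal elements arise in this way, and $s$ is good.
\end{Empty}

\begin{Empty}\label{Examples}
These two situations cover the groups in which we are mainly interested.

(a) Let $A$ be a generalised Cartan matrix, not necessarily symmetrisable, and let $K$ be any field. Let $G$ be the split minimal Kac--Moody group over $K$ attached to a root datum with matrix $A$, as in \cite{Ti1}. Its real root groups form a root group datum, and $T$ is the standard torus; see \cite[\S 8.4]{Re} or \cite[Chapter 7]{Ma}. The Weyl group is irreducible if and only if $A$ is indecomposable. Every $G_s$ is a quotient of $\SL_2(K)$ as in \ref{Models}(a), so $T_0=\{1\}$. For the simply connected root datum we have $G=G^\dagger$.

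(b) Let $\mathbf G$ be a quasi-split, absolutely almost simple, simply connected algebraic group over a field $K$, and let $G=\mathbf G(K)$. The root groups of the non-divisible relative roots form a root group datum of irreducible type, $T$ is the group of $K$-points of a maximal torus of a Borel $K$-subgroup, and $G=G^\dagger$; see \cite[\S 4.1]{BT} and \cite{St}. Every $G_s$ is of the form $\SL_2(K')$ for an extension $K'/K$, with one exception. If $\mathbf G$ has type ${}^2A_{2n}$, so that $G=\SU_{2n+1}(K'/K)$, then one of the $G_s$ is $\SU_3(K'/K)$. Hence $T_0=\{1\}$, unless $\mathbf G$ has type ${}^2A_{2n}$ and the norm $K'\rightarrow K$ is not surjective.

In both (a) and (b), the group $T$ is abelian. An element which centralises $G^\dagger$ lies in $T$ by definition, so in these cases it is central in $G=TG^\dagger$.
\end{Empty}

\section{Prescribing the torus part}\label{Prescribe}

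We return to an arbitrary root group datum. Since $G^\dagger$ is normal in $G$, a $G^\dagger$-conjugate of $g\in G$ can only have torus part $t$ if $t\in gG^\dagger$. Our result says that, modulo $T_0$, there is no other obstruction.

\begin{Thm}\label{Main}
Let $G$ be a group with a root group datum of irreducible type, and let $T_0$ be as in \ref{Good}. Assume that $g\in G$ does not centralise $G^\dagger$, and let $t\in T\cap gG^\dagger$. Then there exists $k\in G^\dagger$ such that
\[kgk^{-1}\in U^-\,tT_0\,U^+.\]
In particular, if every $s\in S$ is good, then $g$ is $G^\dagger$-conjugate to an element of $U^-tU^+$.
\end{Thm}

The proof occupies \ref{Active}--\ref{End}.

\begin{Empty}\label{Active}
Let $g\in\Omega$ and $s\in S$. By Lemma \ref{Levi}, there is a unique factorisation
\[g=v^-\,y\,\tau(g)\,x\,v^+\quad\text{with }v^\pm\in V_s^\pm,\ y\in U_{-s},\ x\in U_s.\]
We set $g_s:=y\tau(g)x\in L_s$. Suppose that $k\in G_s$ satisfies $kg_sk^{-1}=y't'x'$ with $y'\in U_{-s}$, $t'\in T$ and $x'\in U_s$. As $k$ normalises $V_s^\pm$, we then have
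\begin{equation}\label{move}
kgk^{-1}=(kv^-k^{-1}y')\cdot t'\cdot(x'kv^+k^{-1})\in U^-t'U^+.
\end{equation}
We say that $s$ is \emph{active} for $g$ if $g_s$ does not centralise $G_s$. If $s$ is not active, then $g_s\in T$ by Lemma \ref{Local}(c). In that case $x=y=1$, the element $\tau(g)$ centralises $G_s$, and \eqref{move} shows that all $G_s$-conjugates of $g$ lie in $\Omega$. In particular,
\begin{equation}\label{criterion}
\text{if }g=u^-tu^+\in\Omega\text{ and }a_s(u^+)\neq1,\text{ then }s\text{ is active for }g.
\end{equation}
\end{Empty}

\begin{Lm}\label{Start}
Let $C\subseteq G$ be an orbit under $G^\dagger$-conjugation which has more than one element. Then there are $g\in C\cap\Omega$ and $s\in S$ such that $s$ is active for $g$.
\end{Lm}

\begin{proof}
The set $C\cap\Omega$ is non-empty, since $G=U^+\Omega$ by Lemma \ref{Gauss}. Assume that the assertion is false. By \ref{Active}, the set $C\cap\Omega$ is then stable under conjugation by every $G_s$, so $C\subseteq\Omega=B^-B^+$.

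Let $g\in C$, say $g\in B^+wB^+=U^+wB^+$. Then a $U^+$-conjugate of $g$ lies in $wB^+\cap B^-B^+$, which forces $w=1$ by Theorem \ref{Tits}(b). Thus $g\in B^+$. In the same way, if $g\in B^-wU^-$, then a $U^-$-conjugate of $g$ lies in $B^-w\cap B^-B^+$, and so $g\in B^-$. Hence $g\in T$, and $g=g_s$ for all $s\in S$. As no $s$ is active, $g$ centralises $G^\dagger$. This contradicts $|C|>1$.
\end{proof}

The next lemma allows us to change the torus part at an active vertex and, at the same time, to make any chosen neighbour active.

\begin{Lm}\label{Transport}
Let $g\in\Omega$, let $s\in S$ be active for $g$, and let $t\in\tau(g)T_s$.
\begin{enumerate}
\item[(a)] Some $G_s$-conjugate of $g$ has the form $u^-t'u^+$ with $u^\pm\in U^\pm$, $t'\in tT_0$ and $a_s(u^+)\neq1$.
\item[(b)] If $r\in S$ is adjacent to $s$, then $g$ has a $G^\dagger$-conjugate in $U^-\,tT_0\,U^+$ for which $r$ is active.
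\end{enumerate}
\end{Lm}

\begin{proof}
We have $t\in G_sg_s$, so (a) follows from Lemma \ref{Local}(b) and \eqref{move}.

In proving (b), we may therefore assume that
\[g=u^-\,t'\,xv\quad\text{with }u^-\in U^-,\ t'\in tT_0,\ 1\neq x\in U_s,\ v\in V_s^+.\]
If $r$ is active for $g$, there is nothing to show. Otherwise, by \ref{Active}, we have $u^-\in V_r^-$, and $t'$ centralises $G_r$. For $z\in U_r$, consider
\[g(z):=zgz^{-1}=(zu^-z^{-1})\cdot t'\cdot x\,v(z),\quad\text{where }v(z):=(x^{-1}zx)\,v\,z^{-1}.\]
Here $zu^-z^{-1}\in V_r^-\subseteq U^-$, and $v(z)\in V_s^+$ because $U_r\subseteq V_s^+$. So $g(z)\in\Omega$ and $g(z)_s\in U_{-s}t'x$.

Since $x\neq1$, the element $g(z)_s$ does not lie in $TU_{-s}$. Writing $n:=n_s$, we deduce that $n\,g(z)_s\,n^{-1}$ lies in $G_st'$ but not in $TU_s$. By Lemma \ref{Local}(a), there is some $e\in U_s$, depending on $z$, such that
\[(en)\,g(z)_s\,(en)^{-1}=y't''x'\quad\text{with }y'\in U_{-s},\ t''\in t'T_0=tT_0,\ x'\in U_s.\]
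By \eqref{move}, the element $g'(z):=(en)\,g(z)\,(en)^{-1}$ lies in $U^-\,tT_0\,U^+$, and its component in $U^+$ is
\[u(z):=x'\,e\cdot nv(z)n^{-1}\cdot e^{-1}.\]

We compute $a_r(u(z))$. The homomorphism $a_r$ is trivial on $U_s$, so $x'$ and $e$ do not contribute. Each of the three factors of $v(z)$ lies in $V_s^+$, which is normalised by $n$. Hence
\[a_r(u(z))=a_r(nx^{-1}zxn^{-1})\cdot a_r(nvn^{-1})\cdot a_r(nz^{-1}n^{-1}).\]
The last factor is trivial. Indeed, $nz^{-1}n^{-1}\in U_{s\alpha_r}$, and $s\alpha_r$ is a positive root different from $\alpha_r$, as $r$ is adjacent to $s$. For the first factor, we use \eqref{flip} to write $nx^{-1}=x_1hy_1$ with $x_1\in U_s$, $h\in T$ and $y_1\in U_{-s}$. By \eqref{commute}, the element $y_1$ commutes with $z$, so
\[nx^{-1}zxn^{-1}=x_1\,(hzh^{-1})\,x_1^{-1}.\]
This is mapped by $a_r$ to $hzh^{-1}\in U_r$. Altogether,
\[a_r(u(z))=hzh^{-1}\cdot a_r(nvn^{-1}),\]
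where $h$ and $v$ do not depend on $z$. The right side is trivial for exactly one $z\in U_r$. By (R0) we can choose a different $z$, and then $r$ is active for $g'(z)$ by \eqref{criterion}.
\end{proof}

\begin{Empty}\label{End}
We now prove Theorem \ref{Main}. By Lemma \ref{Start}, there are a $G^\dagger$-conjugate $g^{(0)}\in\Omega$ of $g$ and some $s_1\in S$ which is active for $g^{(0)}$. Since $(W,S)$ is irreducible, we can extend $s_1$ to a sequence $s_1,\ldots,s_m$ in $S$, with repetitions allowed, in which consecutive terms are adjacent and every element of $S$ occurs. The element $\tau(g^{(0)})^{-1}t$ lies in $T\cap G^\dagger$. By Lemma \ref{Gauss}, and since the $T_s$ are normal in $T$, we can write
\[t=\tau(g^{(0)})\,t_1t_2\cdots t_m\quad\text{with }t_i\in T_{s_i}.\]

For $i=1,\ldots,m$, we construct a $G^\dagger$-conjugate $g^{(i)}\in\Omega$ of $g$ such that
\[\tau(g^{(i)})\in\tau(g^{(0)})\,t_1\cdots t_i\,T_0,\]
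and such that $s_{i+1}$ is active for $g^{(i)}$ if $i<m$. Given $g^{(i-1)}$, we apply Lemma \ref{Transport} to this element, the active vertex $s_i$ and the target $\tau(g^{(i-1)})t_i$. We use part (b) with $r=s_{i+1}$ if $i<m$, and part (a) if $i=m$. The resulting element has the required torus part because $T_0$ is normal in $T$. Finally $\tau(g^{(m)})\in tT_0$, which completes the proof. \qed
\end{Empty}

In view of \ref{Examples}(a), we obtain the theorem of Morita and Plotkin without any condition on the field.

\begin{Cor}\label{KM}
Let $K$ be any field, and let $G$ be a split minimal Kac--Moody group over $K$ whose generalised Cartan matrix is indecomposable. If $g\in G$ is not central and $t\in T\cap gG^\dagger$, then $g$ is $G^\dagger$-conjugate to an element of $U^-tU^+$. In particular, if $G$ is simply connected, then every non-central conjugacy class of $G$ meets $U^-tU^+$ for every $t\in T$.
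\end{Cor}

\begin{Rem}
(a) Taking $t=1$, we see that every non-central element of $G^\dagger$ is the product of a conjugate of an element of $U^-$ and a conjugate of an element of $U^+$.

(b) By \ref{Models}, we also have $T_0=\{1\}$ for every root group datum whose groups $G_s$ are central quotients of groups $\SL_2$ or $\SU_3$ over finite fields, with their usual root groups. The fields may vary with $s$. This applies to the almost split Kac--Moody groups over finite fields \cite{Re}.

(c) Let $\Theta$ be a group of automorphisms of $G$ which stabilise every $U_\alpha$, for instance field automorphisms. Then $(U_\alpha)_{\alpha\in\Phi}$ is also a root group datum in $G\rtimes\Theta$, with the same groups $G^\dagger$, $T_s$ and $T_0$. So Theorem \ref{Main} covers twisted conjugacy with respect to such automorphisms as well.
\end{Rem}

We finish with the quasi-split algebraic groups. The following result also shows that $T_0$ cannot be omitted from Theorem \ref{Main}.

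\begin{Cor}\label{QS}
Let $\mathbf G$ be a quasi-split, absolutely almost simple, simply connected algebraic group over an arbitrary field $K$, and let $G=\mathbf G(K)$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every non-central conjugacy class of $G$ meets $U^-tU^+$ for every $t\in T$.
\item[(ii)] Every non-central conjugacy class of $G$ meets $U^-U^+$.
\item[(iii)] Either $\mathbf G$ is not of type ${}^2A_{2n}$, or $G=\SU_{2n+1}(K'/K)$ and the norm $K'\rightarrow K$ is surjective.
\end{enumerate}
\end{Cor}

\begin{proof}
By Theorem \ref{Main} and \ref{Examples}(b), (iii) implies (i), and (i) clearly implies (ii). Now let $G=\SU_{2n+1}(K'/K)$ with $n\geqslant1$, and assume that the norm is not surjective. We use the form \eqref{form}, so that $U^+$ and $U^-$ consist of upper and lower unitriangular matrices, and we show that (ii) fails.

The field $K$ is infinite, and so is the group of elements of norm $1$ in $K'$. Choose $\zeta\in K'$ with $\zeta\bar\zeta=1$ such that $\xi:=\zeta^{-(2n+1)}\neq1$, and set
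\[\kappa_0:=\frac{\zeta^{-n}-1}{\xi-1},\qquad c:=1-\kappa_0-\bar\kappa_0=\frac{\zeta^n(1-\zeta)}{1-\zeta^{2n+1}}\in K^\times.\]
Let $\varepsilon\in K^\times$ be such that $\varepsilon c$ is not a norm. Since the trace $K'\rightarrow K$ is surjective, there are vectors $v$ with $f(v,v)=\varepsilon$. For any such $v$, the map
\[g_v\colon w\mapsto\zeta\bigl(w+(\xi-1)\varepsilon^{-1}f(w,v)\,v\bigr)\]
is unitary and has determinant $\zeta^{2n+1}\xi=1$. We have $kg_vk^{-1}=g_{kv}$ for $k\in G$, and $g_v$ is not central. The upper left $n\times n$ minor of $g_v$ equals
\[\zeta^n\bigl(1+(\xi-1)\kappa\bigr),\quad\text{where }\kappa:=\varepsilon^{-1}\sum_{i=1}^nv_i\bar v_{2n+2-i}.\]
If $g_v$ were in $U^-U^+$, this minor would be $1$, that is, $\kappa=\kappa_0$. The equation $f(v,v)=\varepsilon$ would then give
\[v_{n+1}\bar v_{n+1}=\varepsilon(1-\kappa_0-\bar\kappa_0)=\varepsilon c,\]
contrary to the choice of $\varepsilon$. So no conjugate of $g_v$ lies in $U^-U^+$.
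\end{proof}

\begin{Empty}\label{Thompson}
Assume that $K$ is infinite and that $G$ satisfies the conditions of Corollary \ref{QS}. The argument of \cite{EGOre} then shows that $G/Z(G)$ is the square of a conjugacy class, and that each of its elements is a commutator.

Indeed, the sum $\lambda$ of the positive coroots of $\mathbf G$ is defined over $K$. Choose $a\in K^\times$ such that $a^{2j}\neq1$ whenever $j$ is the height of a root, and let $C$ be the conjugacy class of $t:=\lambda(a)$. The filtration by height is a finite central series of $U^\pm$ whose factors are $K$-vector spaces, on which $t$ acts by the scalars $a^{\pm2j}\neq1$. Hence $U^-t$ and $tU^+$ are contained in $C$, and $U^-t^2U^+\subseteq C^2$. By Corollary \ref{QS}, the set $C^2$ contains every non-central element of $G$. A representative of the longest element of $W$ conjugates $t$ to $t^{-1}$. So $C=C^{-1}$, which shows that $C^2$ contains $1$ and consists of commutators.
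\end{Empty}

\end{document}
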